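\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Sch}{\mathcal{S}}

\begin{document}
\sloppy
\title{Finite-dimensional Poisson cohomology on closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct Poisson structures with finite-dimensional Poisson cohomology on every closed orientable 3-manifold, on every closed stably almost complex manifold of even dimension (hence on every closed orientable 4-manifold), and on every sphere of dimension at least two. Among closed orientable 3-manifolds, unimodular examples exist precisely on the principal circle bundles over the torus.
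\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

To a Poisson manifold $(M,\Lambda)$, Lichnerowicz \cite{Lich} associated the complex of smooth multivector fields
$$
d_\Lambda=[\Lambda,\cdot]\colon \X^\bullet(M)\to\X^{\bullet+1}(M).
$$
Its cohomology $H^\bullet_\Lambda(M)$ records, in degrees zero, one and two, the Casimir functions, the outer symmetries and the infinitesimal deformations of $\Lambda$. The complex is elliptic only where $\Lambda$ is symplectic, and its cohomology is usually infinite-dimensional even when $M$ is closed. One non-constant Casimir function is enough for this, and so is one point at which $\Lambda$ vanishes to infinite order.

The closed manifolds on which finite-dimensionality has been established are rather special. In even dimensions, the main examples beyond symplectic ones are log symplectic structures \cite{Radko,mot} and some of their normal crossing analogues \cite{Lanius}; see \cite{PS} for a general framework in the holomorphic setting. Log symplectic structures exist on all surfaces, but not on $\Sp^4$ \cite{mot2}. In odd dimensions, the examples known to us come from homogeneous foliations \cite{ET,MT}. The constructions in \cite{CM,GSV}, which work on arbitrary manifolds of suitable dimension, produce Casimir functions or zeros of infinite order.

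Bursztyn and Lima \cite{BL} recently showed that the {\em book} Poisson structure
\begin{equation}\label{eq:book}
\partial_t\wedge E,\qquad E=u_1\partial_{u_1}+\cdots+u_m\partial_{u_m},
\end{equation}
has finite-dimensional cohomology on $\R\times\R^m$ for every $m$. They intend their result as local input for computations on spheres, and they observe that finiteness is lost, for $m\geq2$, once the ``binding'' $u=0$ is removed. This raises the question of which closed manifolds carry any Poisson structure with finite-dimensional cohomology.

We show that such a structure exists
\begin{itemize}
\item on every closed orientable 3-manifold,
\item on every closed stably almost complex manifold of even dimension,
\item on every sphere $\Sp^n$, $n\geq 2$.
\end{itemize}
In particular, there is no topological obstruction among closed orientable manifolds of dimensions two, three and four. The book structure, which is not unimodular, enters all three constructions. Non-unimodularity cannot be avoided: we prove that in dimension three unimodular examples exist only on nilmanifolds.

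The mechanism depends on the parity of the dimension. In even dimensions we use contact open books to build structures whose cohomology is already finite-dimensional locally. In odd dimensions this is impossible, because there are local Casimir functions near any regular point, and finiteness has to come from the dynamics of the leaves. On a 3-manifold we obtain it from an Anosov flow on one region and from Diophantine linear flows on the others.

The results are stated in $\S$\ref{sec:main} and proved in $\S$\ref{sec:proofs}. The analysis of the Anosov region is in Appendix~\ref{app:anosov}.

\bigskip

\noindent{\bf Notation.}
We call a complex {\em finite} if its total cohomology is finite-dimensional. If two terms of a short exact sequence of complexes are finite, so is the third. A complex with a null-homotopic endomorphism $D$ is acyclic if $D$ is invertible, and is finite if the mapping cone of $D$ is finite.

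Our signs are those of \cite{BL}, so $[X\wedge Y,\mu]=X\wedge\Lie_Y\mu-Y\wedge\Lie_X\mu$. The inverse of $dp\wedge dq$ is $\partial_p\wedge\partial_q$. For a closed 1-form $\kappa$ and $\Lambda^\sharp\kappa=\iota_\kappa\Lambda$, we have Cartan's formula
\begin{equation}\label{eq:cartan}
\iota_\kappa d_\Lambda+d_\Lambda\iota_\kappa=\Lie_{\Lambda^\sharp\kappa}.
\end{equation}
A tensor is {\em flat} along a set if it vanishes there to infinite order.

We write $\mathbb{W}^k$ for the space of $k$-vector fields on $\R^m$, $m\geq1$, whose coefficients are homogeneous polynomials of degree $k$. By \cite[Prop.~3.7]{BL}, the complex $(\mathbb{W}^\bullet,E\wedge-)$ is exact.

\section{Books on closed manifolds}\label{sec:main}

We begin with the local models for even dimensions. For $j\geq0$, write the points of $\R^{2j+1}=\R\times\C^j$ as $u=(x,z_1,\ldots,z_j)$. Let $a_i$, $b_i$ and $\varphi_i$ be the real part, imaginary part and argument of $z_i$. Put
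$$
\rho_0=x^2,\qquad \rho_i=\rho_{i-1}+|z_i|^2,\qquad
\sigma_j=\frac12\sum_{i=1}^j\log\frac{\rho_i}{\rho_{i-1}}\;d\varphi_i .
$$
The form $\sigma_j$ is smooth on $\{x\neq0\}$ and is pulled back from the unit sphere. Let $E_i$ be the Euler vector field in the variables $(x,z_1,\ldots,z_i)$, so that $E=E_j$. On $\R\times\R^{2j+1}$ define
\begin{equation}\label{eq:model}
\Lambda_j=\partial_t\wedge E+\sum_{i=1}^j\big(\partial_{\varphi_i}\wedge E_{i-1}+\rho_{i-1}\,\partial_{a_i}\wedge\partial_{b_i}\big).
\end{equation}

\begin{lemma}\label{lem:model}
On $\{x\neq 0\}$, the form $\omega_j=d\big(\sigma_j-\frac12\log\rho_j\,dt\big)$ is symplectic, with inverse $\Lambda_j$. Hence $\Lambda_j$ is Poisson, and it is the sum of the book structure and a quadratic Poisson structure on $\R^{2j+1}$.
\end{lemma}

\begin{proof}
By continuity we may assume that all $z_i\neq0$. The functions $p_i=\frac12\log(\rho_i/\rho_{i-1})$, $p=-\frac12\log\rho_j$, $\varphi_i$ and $t$ are then local coordinates, and $\omega_j=dp\wedge dt+\sum dp_i\wedge d\varphi_i$. Since $\frac12\log\rho_l=-p-\sum_{i>l}p_i$, we have
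$$
\partial_p=-E,\qquad \partial_{p_i}=-E_{i-1}+\frac{\rho_{i-1}}{|z_i|}\,\partial_{|z_i|}.
$$
Substituting in $\partial_p\wedge\partial_t+\sum\partial_{p_i}\wedge\partial_{\varphi_i}$ gives \eqref{eq:model}.
\end{proof}

\begin{theorem}\label{thm:three}
Every closed orientable 3-manifold carries a real-analytic Poisson structure with finite-dimensional Poisson cohomology. It can be chosen to vanish along a link and to be locally isomorphic, near each point, to one of the two linear Poisson structures
$$
\partial_t\wedge(u_1\partial_{u_1}+u_2\partial_{u_2}),\qquad
\partial_t\wedge(u_1\partial_{u_1}-\sqrt2\,u_2\partial_{u_2}).
$$
\end{theorem}

Recall that $M$ is {\em stably almost complex} if $TM\oplus\R^N$ admits a complex structure for some $N$.

\begin{theorem}\label{thm:even}
Every closed stably almost complex manifold of dimension $2k$ carries a Poisson structure with finite-dimensional Poisson cohomology. It can be chosen to be symplectic outside a smooth hypersurface and, near each point of this hypersurface, isomorphic to the product of some $\Lambda_j$ with a symplectic structure.
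\end{theorem}

\begin{proposition}\label{prop:spheres}
Let $k\geq1$ and let $c_0,\ldots,c_k$ be square roots of distinct primes. Write $z_i=r_ie^{\sqrt{-1}\varphi_i}$ for the coordinates of $\C^{k+1}$. The Poisson structure induced by $\sum_i c_i^{-1}\,r_i\partial_{r_i}\wedge\partial_{\varphi_i}$ on $\Sp^{2k+1}=(\C^{k+1}\setminus0)/\R^+$ has finite-dimensional Poisson cohomology.
\end{proposition}

Spheres, orientable surfaces and closed orientable 4-manifolds are stably almost complex (the last because they are $\mathrm{spin}^c$). We therefore obtain:

\begin{corollary}
Every closed orientable manifold of dimension $2$, $3$ or $4$, and every sphere of dimension at least $2$, carries a Poisson structure with finite-dimensional Poisson cohomology.
\end{corollary}

\begin{example}
On a closed orientable 4-manifold, the structure of Theorem~\ref{thm:even} is log symplectic away from finitely many circles. Near each point of these circles it is
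$$
\Lambda_1=\partial_t\wedge E+x\,\big(x\,\partial_a\wedge\partial_b+a\,\partial_b\wedge\partial_x+b\,\partial_x\wedge\partial_a\big),
$$
the 4-dimensional book plus $x$ times the linear structure on $\mathfrak{so}(3)^*$. \hfill$\diamond$
\end{example}

A Poisson structure is {\em unimodular} if its hamiltonian flows preserve a volume form. Under this condition, Theorem~\ref{thm:three} is replaced by a rigidity statement.

\begin{theorem}\label{thm:unimodular}
A closed connected orientable 3-manifold carries a unimodular Poisson structure with finite-dimensional Poisson cohomology if and only if it is a principal circle bundle over $\T^2$. Such a structure has no zeros.
\end{theorem}

\begin{remark}[On the hypotheses]
We do not settle the existence question for all closed manifolds. Our constructions do not cover general manifolds of odd dimension at least five, non-orientable manifolds, or manifolds that are not stably almost complex. We know of no obstruction in these cases. \hfill$\diamond$
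\end{remark}

\section{Proofs of the main results}\label{sec:proofs}

There are five steps, one in each subsection.

\begin{itemize}
\item[{\bf Step 1.}] We prove finiteness near a binding, and deduce Proposition~\ref{prop:spheres} by a Mayer--Vietoris argument.
\item[{\bf Step 2.}] We cut an even-dimensional manifold into two Liouville manifolds and join them by means of iterated open books. This gives Theorem~\ref{thm:even}.
\item[{\bf Step 3.}] We construct the Poisson structure of Theorem~\ref{thm:three} from one singular foliation related to the figure-eight knot.
\item[{\bf Step 4.}] We filter its Poisson complex by invariant closed sets and show that each graded piece is finite.
\item[{\bf Step 5.}] We prove Theorem~\ref{thm:unimodular}.
\end{itemize}

\subsection{Cohomology near a binding}

\begin{lemma}\label{lem:ode}
Let $J$ be an open interval or a circle, and let $(W,A)$ be a finite-dimensional exact complex. Suppose that $d=f(t)A\,\partial_t+B(t)$ is a differential on $C^\infty(J,W)$, where $f$ is a nowhere vanishing function. Then this complex is finite, and restriction from an interval to a subinterval is a quasi-isomorphism.
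\end{lemma}

\begin{proof}
Choose $h_0$ with $Ah_0+h_0A=1$ and let $h=h_0/f$. The null-homotopic chain map $D=dh+hd$ has the form $\partial_t+C(t)$. Its kernel and cokernel are finite-dimensional, so the complex is finite.

On an interval $D$ is onto, which gives natural exact sequences
$$
0\to H^{i-1}\to H^i(\ker D)\to H^i\to0 .
$$
Restriction is an isomorphism on $\ker D$, so the second claim follows by induction on $i$.
\end{proof}

The next lemma extends the finiteness statement of \cite{BL} to quadratic deformations of the book.

\begin{lemma}\label{lem:local}
Let $Q$ be a quadratic Poisson structure on $\R^m$, and let $\Pi$ be the standard nondegenerate Poisson structure on $\R^{2l}$. Consider $\Lambda=\partial_t\wedge E+Q+\Pi$ on $U=J\times D\times D'$, where $J$ is an open interval or a circle, $D$ is $\R^m$ or a ball centered at $0$, and $D'\subseteq\R^{2l}$ is a ball. Then $\X^\bullet(U)$ is finite. If $J$ is an interval, restriction to a smaller set of the same form is a quasi-isomorphism.
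\end{lemma}

\begin{proof}
The Poisson complex of $\Pi$ is the de Rham complex of $D'$. By the Poincar\'e lemma with parameters, the inclusion $\X^\bullet(J\times D)\to\X^\bullet(U)$ is a quasi-isomorphism. So we may take $l=0$.

Let $T^k$ be the operator taking the degree $k$ part of the Taylor series in $u$. By \cite[Prop.~A.3]{BL}, there are operators $\Theta^k$ on $C^\infty(J\times D)$, acting only in the variable $u$, with
$$
\Theta^k(E-k)=(E-k)\Theta^k=1-T^k .
$$
Now $\Lie_E$ acts as $E-k$ on the coefficient of a term with $k$ factors $\partial_{u_i}$. Hence $\X^\bullet(U)=\ker\Lie_E\oplus\operatorname{im}\Lie_E$, and $\Lie_E$ is invertible on the second summand.

Since $\Lambda^\sharp dt=E$, formula \eqref{eq:cartan} shows that both summands are subcomplexes and that the second is acyclic. The first is $C^\infty(J,\wedge[\partial_t]\otimes\mathbb{W}^\bullet)$, with differential $\mu\mapsto-E\wedge\partial_t\mu+[Q,\mu]$. Lemma~\ref{lem:ode} applies to it.
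\end{proof}

In dimension three we need a formal version that includes saddles.

\begin{lemma}\label{lem:formal}
On $\Sp^1\times\R^2$, let $X=u_1\partial_{u_1}+e\,u_2\partial_{u_2}$, where $e=1$ or $e$ is irrational. Let $V$ be the sum of $\partial_t$ and a linear vector field on $\R^2$ commuting with $X$, and let $\Lambda=fV\wedge X$ with $f$ nowhere zero. Then the complex of Taylor series of multivector fields along $\Sp^1\times\{0\}$ is finite.
\end{lemma}

\begin{proof}
Give $u_i$ weight $1$, $\partial_{u_i}$ weight $-1$, and $t,\partial_t$ weight $0$. The complex is then a product $\prod_{n\geq-2}G_n$ of weight spaces. Its differential is $d_0$ plus terms that raise the weight, where
$$
d_0\mu=V_0\wedge\Lie_X\mu-X\wedge\Lie_{V_0}\mu,\qquad V_0=f(t,0)V .
$$
Each $G_n$ is a finite sum of eigenspaces of $\Lie_X$. Applying \eqref{eq:cartan} to $V_0\wedge X$ and $\kappa=dt/f(t,0)$, we see that those with nonzero eigenvalue are $d_0$-acyclic.

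The kernel of $\Lie_X$ lies in $G_0$ and equals $C^\infty(\Sp^1,\wedge[\partial_t]\otimes W)$. Here $W=\mathbb{W}^\bullet$ if $e=1$, and $W=\wedge[u_1\partial_{u_1},u_2\partial_{u_2}]$ if $e$ is irrational. In both cases $(W,X\wedge-)$ is exact, so $(G_0,d_0)$ is finite by Lemma~\ref{lem:ode}. All other $(G_n,d_0)$ are acyclic.

Solving weight by weight, we find that the subcomplex $\prod_{n\geq1}G_n$ is acyclic. The quotient by it has a three-step filtration with finite graded pieces.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:spheres}]
Cover the sphere by the sets $\{z_i\neq0\}$. By Mayer--Vietoris, it is enough to treat each intersection $U_I=\{z_i\neq0 \text{ for } i\in I\}$, $I\neq\emptyset$. We may assume $0\in I$ and normalize $r_0=1$. With $E=\sum_{i\geq1}r_i\partial_{r_i}$, the structure becomes
$$
\Lambda=c_0^{-1}\partial_{\varphi_0}\wedge E+\sum_{i\geq1}c_i^{-1}r_i\partial_{r_i}\wedge\partial_{\varphi_i}.
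$$
If $I=\{0\}$, Lemma~\ref{lem:local} applies.

Otherwise put $I'=I\setminus\{0\}$, so that $U_I=\T^I\times\R^{I'}\times\C^{k-|I'|}$, with coordinates $\log r_i$ on $\R^{I'}$. Apply \eqref{eq:cartan} to the forms $d\log r_i$, $i\in I'$, and $d\varphi_i$, $i\in I$. This shows that the Lie derivatives along
$$
V_i=c_i^{-1}\partial_{\varphi_i}-c_0^{-1}\partial_{\varphi_0},\quad r_i\partial_{r_i}\quad(i\in I'),\qquad E'=\sum_{i\notin I}r_i\partial_{r_i}
$$
are null-homotopic. The homotopies preserve all the subcomplexes used below.

The ratios $c_i/c_0$ are quadratic irrationals. By Fourier series and Liouville's inequality, $\sum\Lie_{V_i}^2$ is therefore invertible on multivector fields with zero average over $\T^I$. So we may pass to $\T^I$-invariant fields. On these, the operators $\Lie_{r_i\partial_{r_i}}=\partial/\partial\log r_i$ are successively onto, so it is enough to treat their common kernel. Finally, as in Lemma~\ref{lem:local}, we may pass to the kernel of $\Lie_{E'}$. The remaining complex is finite-dimensional.
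\end{proof}

\subsection{Even dimensions}

We use three results from contact topology. All contact structures are cooriented.

\begin{itemize}
\item[(C1)] An open manifold whose tangent bundle is the sum of a complex bundle and a trivial line bundle has a contact structure (Gromov; see \cite{EM}).
\item[(C2)] Every closed cooriented hypersurface in a contact manifold is isotopic to a {\em convex} one, that is, to one that is transverse to a contact vector field (Honda--Huang; see \cite{HH} and \cite[Thm.~1.1]{EP}).
\item[(C3)] Every contact structure on a closed manifold $Y^{2k-1}$, $k\geq2$, is supported by an open book (Giroux \cite{Giroux}; see also \cite{HH}). By \cite[Prop.~2]{DGZ}, this may be taken in the following form. There are a closed codimension two submanifold $B$ with a contact form $\alpha_B$, a fibration $\varphi\colon Y\setminus B\to\Sp^1$, and a contact form $\alpha$ for the given structure, such that $d\varphi\wedge d\alpha^{k-1}$ is a positive multiple of $\alpha\wedge d\alpha^{k-1}$. Moreover, on a tubular neighborhood $B\times\{z\in\C: |z|\text{ small}\}$, we have $\varphi=\arg z$ and $\alpha=h_1(|z|)\alpha_B+h_2(|z|)d\varphi$ with $h_1>0$.
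\end{itemize}

The decomposition into two Liouville manifolds that we draw from (C1) and (C2) is familiar from folded symplectic geometry \cite{Baykur,Breen}.

In (C3), the contact condition lets us choose the radial coordinate so that $R:=|z|^2=h_2/h_1$. Then $\alpha=f(R)(\alpha_B+R\,d\varphi)$, and the condition on $d\varphi\wedge d\alpha^{k-1}$ says that $f'<0$ for $R>0$. We may thus change $f$ near $0$ to a multiple of $e^{-R}$. After rescaling $\alpha_B$, we get
\begin{equation}\label{eq:nf}
\alpha=e^{-R}(\alpha_B+CR\,d\varphi)\qquad\text{for } R<\varepsilon,
\end{equation}
with constants $C,\varepsilon>0$. This normal form persists if $\alpha$ is multiplied by a positive constant.

The next proposition modifies the convex end of a symplectization. We regard a family $\lambda(s)$ of 1-forms on $Y$ as a 1-form $\lambda$ on $Y\times(0,\infty)$.

\begin{proposition}\label{prop:cap}
Let $\alpha$ be a contact form on a closed manifold $Y^{2k-1}$, and let $\delta>0$. There are closed submanifolds $Y=B_0\supset B_1\supset\cdots\supset B_{k-1}\supset B_k=\emptyset$, with $B_j$ of codimension $2j$, and a smooth family $\lambda(s)$, $s>0$, with the following properties.
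\begin{itemize}
\item[(a)] The form $d\lambda$ is symplectic, and $\lambda(s)=e^{-s}\alpha$ for $s\geq\delta$.
\item[(b)] Each point of $B_j\setminus B_{j+1}$ has a neighborhood in $Y$ of the form $O\times\{(z_1,\ldots,z_j)\text{ small}\}$, with $O$ open in $B_j$, on which
$$
\lambda(s)=\sigma_j-\tfrac12\log\rho_j\;d\varphi+\beta(\rho_j)\qquad\text{for small } s .
$$
Here $\rho_i$ and $\sigma_j$ are defined as in $\S$\ref{sec:main}, with $\rho_0=s$. The function $\varphi$ on $O$ has no critical points, $\beta(\rho)$ is a family of 1-forms on $O$ that is smooth up to $\rho=0$, and $d\beta(0)$ is symplectic on the level sets of $\varphi$.
\end{itemize}
\end{proposition}

\begin{proof}
We may decrease $\delta$. We may also replace $\alpha$ by $e^g\alpha$ for any function $g>0$. Indeed, given a solution for $(e^g\alpha,\delta/2)$, redefine it for $s\geq\delta/2$ as $e^{\eta(s)g-s}\alpha$, where $\eta$ is non-increasing, equal to $1$ for $s\leq\delta/2$ and to $0$ for $s\geq\delta$. The exponent has negative $s$-derivative, so (a) still holds.

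Choose a smooth function $L$ on $(0,\infty)$ with
$$
L(s)=-\tfrac12\log s\ \text{ near }0,\qquad L'<0\ \text{ on }(0,\delta),\qquad L=0\ \text{ on }[\delta,\infty).
$$
If $k=1$, take $\lambda(s)=(e^{-s}+L(s))\alpha$.

Let $k\geq2$. We may assume that $\alpha$ is as in (C3) and \eqref{eq:nf}, and that $\delta<\varepsilon$. By induction we have a solution $\lambda^B$ for $(B,\alpha_B,\delta)$, with submanifolds $B=B_1\supset B_2\supset\cdots$. Let $\chi\geq0$ be a smooth function that vanishes near $0$ and equals $1$ on $[\delta,\infty)$. Define
$$
\lambda(s)=\begin{cases}
e^{-s}\alpha+L(s)\,d\varphi &\text{outside } B\times\{R\leq\delta\},\\
\lambda^B(s+R)+h\,d\varphi &\text{on } B\times\{R<\varepsilon\},
\end{cases}
$$
where
$$
h=C\chi(s+R)\,R\,e^{-s-R}+L(s)-L(s+R).
$$
The function $h/R$ is smooth, hence so is the form $h\,d\varphi$. By \eqref{eq:nf}, the two expressions agree whenever $s+R\geq\delta$. So $\lambda$ is well defined, and it equals $e^{-s}\alpha$ for $s\geq\delta$.

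In the first region,
$$
(d\lambda)^k=k\,e^{-(k-1)s}\,ds\wedge\big(-e^{-s}\alpha+L'(s)\,d\varphi\big)\wedge d\alpha^{k-1},
$$
which does not vanish because $L'\leq0$. In the second region we use $\rho=s+R$ in place of $s$ as a coordinate. Then
$$
(d\lambda)^k=k\,\big(C\chi(\rho)e^{-\rho}-L'(\rho-R)\big)\,(d\lambda^B)^{k-1}\wedge dR\wedge d\varphi .
$$
Both terms of the coefficient are non-negative. The first is positive if $\rho\geq\delta$, and the second is positive if $\rho<\delta$. This proves (a).

Near a point of $Y\setminus B$ we have $\lambda(s)=-\frac12\log s\,d\varphi+\beta(s)$, with $\beta$ smooth up to $s=0$. The restriction of $\beta(0)$ to a level set of $\varphi$ is $\alpha$ in the first region and $\lambda^B(R)$ in the second. Its differential is symplectic in both cases, so (b) holds for $j=0$.

Near a point of $B$, put $z_1=z$ and $\rho_1=s+R$. For small $s$,
$$
\lambda(s)=\tfrac12\log(\rho_1/\rho_0)\,d\varphi_1+\lambda^B(\rho_1),
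$$
and (b) for $j\geq1$ follows from the induction hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
{\em Decomposition.} Since $\dim M=2k$, the stable complex structure is represented by a complex bundle $\xi$ of rank $k$. The real bundles $\xi\oplus\R$ and $TM\oplus\R$ are stably isomorphic and have rank greater than $\dim M$, so they are isomorphic. By (C1) and (C2), $M$ embeds as a convex hypersurface in a contact structure on $M\times\R$.

Flowing along the contact vector field gives a contact form $f\,d\tau+\beta_M$, with $f\in C^\infty(M)$ and $\beta_M\in\Omega^1(M)$. We recall the standard consequences of the contact condition (see \cite[\S3]{EP}). The set $Y=\{f=0\}$ is a regular level set, $\alpha=\beta_M|_Y$ is a contact form, and $d(\beta_M/|f|)$ is symplectic on $M\setminus Y$. The characteristic foliation is transverse to $Y$, and in a collar obtained by flowing along it we have $\beta_M=e^g\alpha$. Using $x=e^{-g}f$ as the collar coordinate, we get
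$$
\beta_M/|f|=\alpha/|x|\qquad\text{for }0<|x|<2\epsilon .
$$

Choose $K$ with $\log(K\epsilon)\geq1$, and apply Proposition~\ref{prop:cap} to $K\alpha$ with $\delta=1$. Let $s(x)$ be a smooth even function with $s'(x)>0$ for $x>0$, equal to $x^2$ near $0$ and to $\log(K|x|)$ for $|x|\geq\epsilon$. Then $\lambda(s(x))=\alpha/|x|$ for $|x|\geq\epsilon$. Replacing $\beta_M/|f|$ by $\lambda(s(x))$ in the collar and differentiating, we obtain a symplectic form $\omega$ on $M\setminus Y$.

\smallskip
{\em Local models.} Near a point of $B_j\setminus B_{j+1}$, put $u=(x,z_1,\ldots,z_j)$. By (b), $\omega-d\sigma_j$ is the pullback, under $\rho=|u|^2$, of
$$
\Omega=-\tfrac12\,\frac{d\rho}{\rho}\wedge d\varphi+d\big(\beta(\rho)\big).
$$
After extending $\beta$ to negative $\rho$, this is a log symplectic form near $O\times\{0\}$ in $O\times\R$. By the log Darboux theorem \cite{GMP}, there are local coordinates $(\rho',t,q)$, with $\rho'=e^{2\gamma}\rho$ for a smooth function $\gamma$, in which
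$$
\Omega=-\tfrac12\,\frac{d\rho'}{\rho'}\wedge dt+\omega_{\mathrm{std}}(q).
$$
The functions $u'=e^\gamma u$, $t$ and $q$, evaluated at $\rho=|u|^2$, are smooth coordinates on $M$. Passing from $u$ to $u'$ does not change $\sigma_j$. In these coordinates $\omega=\omega_j+\omega_{\mathrm{std}}$ and $B_j=\{u'=0\}$. By Lemma~\ref{lem:model}, $\Lambda=\omega^{-1}$ extends smoothly to $M$ and has the stated local form.

\smallskip
{\em Finiteness.} Let $\mathcal{H}^q$ be the cohomology sheaves of $(\X^\bullet,d_\Lambda)$. They are locally constant of finite rank on $M\setminus Y$, by the Poincar\'e lemma. By Lemma~\ref{lem:local}, the same is true of their restrictions to each $B_j\setminus B_{j+1}$.

Each of these strata is the interior of a compact manifold with (possibly empty) boundary. Its compactly supported cohomology with coefficients in $\mathcal{H}^q$ is therefore finite-dimensional. By the long exact sequences of the closed subsets $B_j$, so is $H^\bullet(M;\mathcal{H}^q)$. The sheaves $\X^\bullet$ are fine, so there is a spectral sequence $H^p(M;\mathcal{H}^q)\Rightarrow H_\Lambda^{p+q}(M)$, and the theorem follows.
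\end{proof}

\subsection{The construction in dimension three}\label{subsec:construction}

Let $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Choose linear coordinates on $\R^2$ in which $A(x,y)=(e^\ell x,e^{-\ell}y)$, with $\ell>0$. Consider the mapping torus
$$
N=(\T^2\times\R)\big/\,(q,t+1)\sim(Aq,t)
$$
and its closed orbit $\gamma=\{q=0\}$. The manifold $N\setminus\gamma$ is the complement of the figure-eight knot. We rely on the theorem of Hilden, Lozano and Montesinos \cite{HLM}: {\em every closed orientable 3-manifold is a finite covering of $\Sp^3$ branched over the figure-eight knot.}

The form $\alpha_N=e^{-\ell t}dy$ defines the weak unstable foliation of $N$. Near $\gamma$ we have coordinates $z=e^{\ell t}x+\sqrt{-1}\,e^{-\ell t}y$ and $t\in\R/\Z$, in which
$$
\alpha_N=d\operatorname{Im}z+\ell\operatorname{Im}z\;dt .
$$

\smallskip
\noindent{\bf Replacing $\gamma$ by a solid torus.}
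Let $c=\sqrt2$ and $p=\sqrt{-1/3}$. For $w\in\C$, put
$$
v=\operatorname{Im}w,\qquad \rho=|w|^2-1,\qquad \psi=\frac1{2\pi}\arg\frac{w-p}{w+p}.
$$
The form $d\psi$ is defined for $w\neq\pm p$, and $\psi$ has a single-valued branch on $|w|>|p|$. On the solid torus $\{|w|<1+\varepsilon,\ s\in\R/\Z\}$, away from the two circles $w=\pm p$, set
\begin{equation}\label{eq:theta}
\theta=\frac{dv}{v}+c\,\frac{d\rho}{\rho}+\ell\,(ds+c\,d\psi),\qquad \alpha_D=\rho v\,\theta .
\end{equation}
The form $\alpha_D$ is analytic and integrable.

For small $\varepsilon$, glue the part $\rho>0$ of the solid torus to a punctured neighborhood of $\gamma$ in $N\setminus\gamma$ by
\begin{equation}\label{eq:glue}
z=\rho^c\,w,\qquad t=s+c\,\psi(w).
\end{equation}
On the overlap, $\alpha_N=\rho^{c-1}\alpha_D$. The glued manifold is diffeomorphic to $N$, by a diffeomorphism taking the circle $w=p$ to $\gamma$. Let $N_0$ be the complement in it of the two circles $w=\pm p$.

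The zeros of $\alpha_D$ are the two circles $\rho=v=0$, which we call {\em saddles}. Near them $(t,\rho,v)$ are coordinates, with $t$ as in \eqref{eq:glue}, and $\alpha_D=\rho\,dv+cv\,d\rho+\ell\rho v\,dt$. Up to sign, this is the contraction of $dt\wedge d\rho\wedge dv$ with
\begin{equation}\label{eq:saddle}
(\partial_t-\ell v\partial_v)\wedge(\rho\partial_\rho-c\,v\partial_v).
\end{equation}

On each half-disc $\{\rho<0,\ \pm v>0\}$ use polar coordinates $w=\pm p+re^{2\pi\sqrt{-1}\phi}$. There
\begin{equation}\label{eq:linear}
\theta=\ell\,(d\tau\pm c\,d\phi),\qquad
\tau=s+\frac{\log|v|+c\log|\rho|}{\ell}\mp\frac{c}{2\pi}\arg(w\pm p),
\end{equation}
and $\tau-s$ is analytic on the whole open half-disc.

\smallskip
\noindent{\bf Covering and filling.}
Let $M$ be a closed orientable 3-manifold. By \cite{HLM}, $M$ is a Dehn filling of a finite covering $M_0$ of $N_0$: remove from $M$ the preimages of the knot and of the circle $w=-p$. We pull back all of the above to $M_0$.

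Each end of $M_0$ is the product of an interval of values of $r$ with a finite covering of the $(\tau,\phi)$-torus. On this covering, choose linear coordinates $(\tau_1,\tau_2)\in\R^2/\Z^2$ such that the $\tau_2$-circle is the filling slope. By \eqref{eq:linear},
\begin{equation}\label{eq:periods}
\theta=\ell\,(a_1d\tau_1+a_2d\tau_2),\qquad a_1,a_2\in\Z[\sqrt2]\ \text{ linearly independent over }\mathbb{Q}.
\end{equation}
Fill the end using the coordinates $\tau_1$ and $\zeta=re^{2\pi\sqrt{-1}\tau_2}$. The form $r^2\theta$ extends analytically over the {\em binding} $\zeta=0$. It is the contraction of a constant volume form with
\begin{equation}\label{eq:binding}
\Big(\partial_{\tau_1}-\frac{a_1}{a_2}\,\partial_{\tau_2}\Big)\wedge r\partial_r .
\end{equation}

We now have an analytic manifold diffeomorphic to $M$, covered by the domains of the integrable forms $\alpha_N$, $\alpha_D$ and $\pm r^2\theta$. For the right signs, these differ by positive analytic factors. By the theorems of Cartan and Grauert \cite{Grauert}, the sheaf of analytic functions has vanishing first cohomology, and $M$ has an analytic volume form $\mathrm{vol}$. Hence there is a global analytic form $\alpha$ that is a positive multiple of each of the local ones. We define
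$$
\iota_\Lambda\mathrm{vol}=\alpha .
$$

Since $\alpha\wedge d\alpha=0$, the bivector $\Lambda$ is Poisson. Its zero set $Z$ is the link formed by the saddles and the bindings. By \eqref{eq:saddle} and \eqref{eq:binding}, near each component of $Z$ it has the form $fV\wedge X$ of Lemma~\ref{lem:formal}, with $e=-\sqrt2$ or $e=1$.

Locally, a $t$-dependent linear change of $u$ turns $V$ into $\partial_t$ and preserves $X$. Replacing $t$ by $\int dt/f$ then turns $\Lambda$ into $\partial_t\wedge X$. This gives the local models in Theorem~\ref{thm:three} along $Z$. At the other points $\Lambda$ has constant rank two, so it is locally isomorphic to the book near a point off the binding.

\subsection{The cohomology in dimension three}

Let $\F$ be the symplectic foliation of $M\setminus Z$, and let $\nu$ be its normal bundle, with the Bott connection. Let $P$ be the preimage in $M\setminus Z$ of $\{\rho=0\}\cup\{v=0,\ \rho<0\}$. It is a finite union of annular leaves, which we call {\em faces}, and $Z\cup P$ is closed. Its complement consists of
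\begin{itemize}
\item the {\em Anosov chamber}, which is the preimage of $N\setminus\gamma$;
\item finitely many {\em toric chambers}, which lie over $\{\rho<0,\ v\neq0,\ w\neq\pm p\}$.
\end{itemize}

For an open set $U\subseteq M\setminus Z$ and $j=0,1$, let $\CC_j^\bullet(U)$ be the space of leafwise forms with values in $\nu^{\otimes j}$ that are induced by smooth tensors on $M$ flat along $M\setminus U$.

Let $d_U$ be the distance to $M\setminus U$. Call a tensor on $U$ {\em temperate} if each of its derivatives is $O(d_U^{-n})$ for some $n$. The product of a flat tensor and a temperate one is flat. If a frame on $U$ and its dual coframe are both temperate, then a tensor is flat exactly when all iterated derivatives of its components along the frame are $O(d_U^n)$ for every $n$.

Since $|\Lambda|$ is bounded below by a positive multiple of the distance to $Z$, the leafwise symplectic form and the orthogonal splitting $TM=T\F\oplus\nu$ are temperate on $M\setminus Z$. So the spaces $\CC^\bullet_j(U)$ are complexes under the leafwise differential. For the same reason, the usual exact sequence of a regular Poisson structure of corank one \cite{Vaisman} restricts to
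\begin{equation}\label{eq:ses}
0\to\CC_0^\bullet(M\setminus Z)\xrightarrow{\ \Lambda^\sharp\ }\X^\bullet_{\mathrm{flat}}\to\CC_1^{\bullet-1}(M\setminus Z)\to0,
\end{equation}
where $\X^\bullet_{\mathrm{flat}}$ consists of the multivector fields that are flat along $Z$. We treat the faces and the two kinds of chambers separately.

\begin{lemma}\label{lem:faces}
The quotient $\CC_j^\bullet(M\setminus Z)/\CC_j^\bullet(M\setminus(Z\cup P))$ is finite.
\end{lemma}

\begin{proof}
Near the closure of a face we use coordinates $(a,s,n)$, with $s$ in a circle and
$$
(a,n)=(\arg w,\ \rho)\qquad\text{or}\qquad(a,n)=\big(\operatorname{Re}w/\sqrt{1-v^2},\ v\big).
$$
The face is $\{n=0,\ a\in I\}$ for a bounded open interval $I$. For small $n$, the saddles and the other faces lie in $\{a\notin I\}$. By \eqref{eq:theta},
$$
\theta=m\,\frac{dn}{n}+\ell\,ds+g_1\,da+g_2\,dn,\qquad m\in\{1,c\}.
$$
Here $g_1,g_2$ depend only on $(a,n)$, the function $g_2$ is smooth, and $g_1$ has simple poles at the endpoints of $I$. Along the leaves, therefore,
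\begin{equation}\label{eq:dn}
dn=-\frac{n}{m+ng_2}\,(\ell\,ds+g_1\,da).
\end{equation}

Write leafwise forms in the frame $da,ds$, trivialize $\nu$ by $\partial_n$, and expand in powers of $n$. This identifies the quotient with the sum, over the faces, of the spaces $\prod_{k\geq0}n^k\,\Omega^\bullet_\flat$. Here $\Omega^\bullet_\flat$ denotes the forms on $I\times\Sp^1$ that are flat at both ends. Every such series occurs, by Borel's lemma, since Borel's construction preserves flatness on $\{a\notin I\}$.

The differential preserves the $n$-adic filtration. By \eqref{eq:dn}, on the $k$-th graded piece it is
$$
d'=d-\frac{k-j}{m}\,\big(\ell\,ds+g_1(a,0)\,da\big)\wedge- .
$$
We have $d'\iota_{\partial_s}+\iota_{\partial_s}d'=\partial_s-(k-j)\ell/m$. For $k\neq j$ this operator is invertible on $\Omega^\bullet_\flat$, so the piece is acyclic. For $k=j$ the cohomology is the compactly supported cohomology of an annulus. The filtration is complete, and we conclude as in Lemma~\ref{lem:formal}.
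\end{proof}

\begin{lemma}\label{lem:toric}
If $U$ is a toric chamber, then $\CC_j^\bullet(U)$ is finite.
\end{lemma}

\begin{proof}
On each half-disc, $\log|\rho v|$ is concave and has its maximum at $\pm p$. Hence $h=\log r-\log|\rho v|$ satisfies $\partial_rh\geq1/r$, and it increases from $-\infty$ to $\infty$ along each ray from $\pm p$. So $(\tau_1,\tau_2,h)$ identifies $U$ with $\T^2\times\R$.

The coframe $d\tau_1,d\tau_2,dh$ is temperate by \eqref{eq:linear}. The dual frame is temperate by the lower bound on $\partial_rh$. Also, $e^{-|h|}$ is bounded above and below by multiples of positive powers of $d_U$. Thus a function is flat exactly when all its derivatives on $\T^2\times\R$ are $O(e^{-n|h|})$ for every $n$.

The closed form $\theta$ trivializes $\nu$ as a flat bundle. By \eqref{eq:periods}, both complexes are then the Koszul complex of the commuting operators
$$
\partial_h\qquad\text{and}\qquad V=a_2\partial_{\tau_1}-a_1\partial_{\tau_2}
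$$
on flat functions.

For $(k_1,k_2)\in\Z^2\setminus0$, the number $k_1a_2-k_2a_1$ is a nonzero element of $\Z[\sqrt2]$. Its product with its Galois conjugate is a nonzero integer, so $|k_1a_2-k_2a_1|\geq C/(|k_1|+|k_2|)$ for some $C>0$. Hence $V$ is invertible on flat functions with zero average over $\T^2$, and these contribute no cohomology.

On flat functions of $h$ alone, $V=0$, and $\partial_h$ is injective with image the functions of integral zero. This part of the complex has two-dimensional cohomology.
\end{proof}

\begin{lemma}\label{lem:anosov}
If $U$ is the Anosov chamber, then $\CC_j^\bullet(U)$ is finite.
\end{lemma}

This is proved in Appendix~\ref{app:anosov}.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
The complex $\CC_j^\bullet(M\setminus(Z\cup P))$ is the direct sum of the complexes of the chambers. By Lemmas~\ref{lem:faces}, \ref{lem:toric} and \ref{lem:anosov}, $\CC_j^\bullet(M\setminus Z)$ is finite for $j=0,1$. By \eqref{eq:ses}, so is $\X^\bullet_{\mathrm{flat}}$. By Borel's lemma, $\X^\bullet(M)/\X^\bullet_{\mathrm{flat}}$ is the complex of Taylor series along $Z$, which is finite by Lemma~\ref{lem:formal}. Hence $\X^\bullet(M)$ is finite.
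\end{proof}

\subsection{The unimodular case}

\begin{proof}[Proof of Theorem~\ref{thm:unimodular}]
Let $\mathrm{vol}$ be an invariant volume form, so that $\alpha=\iota_\Lambda\mathrm{vol}$ is closed. Assume that $H^\bullet_\Lambda(M)$ is finite-dimensional.

\smallskip
{\em There are no zeros.} Contraction with $\mathrm{vol}$ identifies $d_\Lambda$ with the Koszul differential, up to sign. This gives
$$
H^3_\Lambda(M)\cong\Omega^3(M)\big/\alpha\wedge d\Omega^1(M).
$$
Suppose that $\alpha$ vanishes at a point. Let $\widehat\Omega^\bullet$ be the formal forms there, and let $df$ be the Taylor series of $\alpha$. Then $G=\widehat\Omega^3/df\wedge d\widehat\Omega^1$ is a quotient of $H^3_\Lambda(M)$, so it is finite-dimensional.

Following Brieskorn \cite{Brieskorn}, define $b\colon G\to G$ by $b[d\beta]=[df\wedge\beta]$. This is well defined by the formal Poincar\'e lemma. Its cokernel is the Jacobian algebra $\widehat\Omega^3/df\wedge\widehat\Omega^2$, which is nonzero and finite-dimensional. So the partial derivatives of $f$ form a regular sequence, and $df\wedge-$ is exact at $\widehat\Omega^2$.

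If $b[d\beta]=0$, then $df\wedge(\beta-d\eta)=0$ for some $\eta$. Hence $\beta=d\eta+df\wedge\eta'$ for some $\eta'$, and $[d\beta]=0$. Thus $b$ is injective and not surjective, which is impossible in finite dimensions.

\smallskip
{\em Twisted cohomology.} Now $\alpha$ defines a foliation $\F$ and trivializes $\nu$. The sequence \eqref{eq:ses}, with $Z=\emptyset$, gives
$$
H^0(\F)=H^0_\Lambda(M),\qquad H^1(\F)\hookrightarrow H^1_\Lambda(M),\qquad H^2(\F)\cong H^3_\Lambda(M).
$$
So the leafwise cohomology $H^\bullet(\F)$ is finite-dimensional. In particular, the period group $\Gamma\subset\R$ of $\alpha$ has rank $r\geq2$, since otherwise the leaves would be the fibers of a map to a circle.

For $s\in\C$, consider the differential $d_s=d+s\alpha\wedge-$ on complex-valued forms. The subcomplex $\alpha\wedge\Omega^\bullet$ and the quotient by it are both copies of the leafwise complex. The connecting map is $D+s$, for a fixed endomorphism $D$ of $H^\bullet(\F)\otimes\C$. Hence $d_s$ is acyclic for all but finitely many $s$.

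Each character $\kappa\in\operatorname{Hom}(\Gamma,\C^*)\cong(\C^*)^r$ defines a local system on $M$. The set $\mathcal{V}$ of characters with $H^\bullet(M;\kappa)\neq0$ is Zariski closed. We have just shown that it contains $\kappa_s\colon a\mapsto e^{sa}$ for only finitely many $s$.

\smallskip
{\em The fiber is a torus.} By Tischler's argument \cite{Tischler}, a rational approximation of the inclusion $\Gamma\subset\R$ gives a surjection $\phi\colon\Gamma\to\Z$ that is induced by a fibration $M\to\Sp^1$ with connected fiber $\Sigma$.

Suppose that $\chi(\Sigma)\neq0$. Then $H^\bullet(\Sigma;\kappa)\neq0$ for every $\kappa$, so the monodromy has an eigenvalue on it. By the Wang sequence, $\kappa\,\tau^\phi\in\mathcal{V}$ for some $\tau\in\C^*$. Thus $\mathcal{V}$ maps onto a quotient torus of dimension $r-1$, and it contains a nonempty hypersurface.

This hypersurface is the zero set of a Laurent polynomial $\sum_{a\in\Gamma}c_a\kappa(a)$ with at least two terms. The exponential sum $\sum c_ae^{sa}$ is not a polynomial times a single exponential. By Hadamard's factorization theorem it has infinitely many zeros, a contradiction.

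So $\Sigma$ is a torus. Since $b_1(M)\geq2$, the monodromy in $\mathrm{SL}_2(\Z)$ has eigenvalue $1$ and is unipotent. Hence $M$ is a principal circle bundle over $\T^2$.

\smallskip
{\em Converse.} On such a bundle, let $\alpha$ be the pullback of $d\tau_1+\sqrt2\,d\tau_2$, and let $\iota_\Lambda\mathrm{vol}=\alpha$. The circle action is tangent to the leaves, so averaging reduces the leafwise complex to its invariant part. This is an extension of two copies of the leafwise complex of the linear foliation of $\T^2$, which is finite by the estimate in Lemma~\ref{lem:toric}. By \eqref{eq:ses}, $H^\bullet_\Lambda(M)$ is finite-dimensional.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:anosov}}\label{app:anosov}

On the closed manifold $N$, leafwise cohomology can be computed with Fourier series \cite{ET}. These are not available on a covering of $N\setminus\gamma$. We use instead an inequality of Lasota--Yorke type, as in the theory of transfer operators \cite{Hennion}; see \cite{FGL} for a related spectral analysis of linear pseudo-Anosov maps.

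\begin{lemma}\label{lem:fredholm}
Let $V_0\supseteq V_1\supseteq\cdots$ be Banach spaces with compact inclusions, and suppose that $V=\bigcap V_k$ is dense in each of them. Let $F\colon V\to V$ be a linear map such that, for all $k\geq k_0\geq1$,
$$
\|Fv\|_k\leq\tfrac12\|v\|_k+C_k\|v\|_{k-1}.
$$
Then $1-F$ has finite-dimensional kernel and cokernel on $V$.
\end{lemma}

\begin{proof}
For $k\geq k_0$, the map $F$ extends continuously to $V_k$. For $0\leq s\leq1$ we have
$$
\|v\|_k\leq2\|(1-sF)v\|_k+2C_k\|v\|_{k-1},
$$
so $1-sF$ is semi-Fredholm on $V_k$. The index does not depend on $s$, so $1-F$ is Fredholm of index zero.

Let $K_k\subseteq V_k$ be its kernel, and let $K_k'\subseteq V_k^*$ be the annihilator of its image. As $k$ grows, the spaces $K_k$ decrease and, by density, the spaces $K_k'$ increase. They have equal dimensions, so neither depends on $k$.

If $w\in V$ is annihilated by $K'_{k_0}$, then $(1-F)v_k=w$ has a solution $v_k\in V_k$ for each $k\geq k_0$. Since $v_{k_0}-v_k\in K_{k_0}=K_k$, the solution $v_{k_0}$ lies in every $V_k$.
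\end{proof}

We now prove Lemma~\ref{lem:anosov}.

\medskip
\noindent{\bf Step 1: reduction to a surface.}
The Anosov chamber $U$ is the mapping torus of a lift $g\colon S\to S$ of $A$, where $S$ is a finite covering of $\T^2\setminus\{0\}$. Let $\overline S$ be the closed surface obtained by filling the punctures. The vector fields $\partial_x,\partial_y$ are defined on all of $S$.

Let $\Sch$ be the space of smooth functions $f$ on $S$ such that every $\partial_x^a\partial_y^bf$ tends to zero at the punctures. By integration along rays, these derivatives then decay faster than any power of the distance to the punctures. Put
$$
\|f\|_k=\max_{a+b\leq k}\,\sup|\partial_x^a\partial_y^bf| .
$$
By the Arzel\`a--Ascoli theorem, the closures $V_k$ of $\Sch$ in these $C^k$-norms are as in Lemma~\ref{lem:fredholm}, with $V=\Sch$.

Let $K$ be the complex $\Sch\to\Sch\,dx$, $f\mapsto\partial_xf\,dx$, and let $T=e^{j\ell}g^*$, an automorphism of $K$. Trivialize $\nu$ by $\partial_y$ on $S\times\R$. The change of coordinates \eqref{eq:glue} and its inverse have derivatives bounded by powers of $1/\rho$, and $|z|$ is comparable to $\rho^c$. Hence, writing leafwise forms as $\omega_0+dt\wedge\omega_1$, we identify $\CC^\bullet_j(U)$ with the shifted cone of $\partial_t$ on
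$$
\{\omega\in C^\infty(\R,K)\,:\,\omega(t+1)=T\omega(t)\}.
$$

On $C^\infty(\R,K)$, the chain maps $\partial_t$ and $\omega\mapsto\omega(\cdot+1)-T\omega$ commute, and both are onto. So the cone of the first on the kernel of the second is quasi-isomorphic to the cone of the second on the kernel of the first. It remains to show that the cone of $1-T\colon K\to K$ is finite.

\medskip
\noindent{\bf Step 2: smoothing along the leaves.}
Cover $\overline S$ by finitely many boxes. Each box is either a coordinate square $\{|x|,|y|<\delta\}$ away from the punctures, or a finite branched covering of such a square, centered at a puncture. Let $\chi_i$ be a subordinate partition of unity that is smooth on $S$ and constant near each puncture.

On the $i$-th box define, for $f\in\Sch$,
$$
(I_if)(x,y)=\int_0^xf(x',y)\,dx',\qquad p_if=f-I_i\partial_xf .
$$
In a branched box the integral is taken along the lift of the horizontal segment. This makes sense because the half-squares $\{\pm x>0\}$ lift and $f$ is flat at the puncture. Differentiation under the integral gives
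$$
\partial_xI_if=f,\qquad \partial_yI_if=I_i\partial_yf,\qquad \partial_xp_if=0,\qquad\partial_yp_if=p_i\partial_yf .
$$
Moreover, $|I_if|\leq|x|\sup|f|$ and $|p_if|\leq\sup|f|$. In particular, $h(f\,dx)=\sum\chi_iI_if$ belongs to $\Sch$.

The chain map $R=1-dh-hd$ of $K$ is homotopic to the identity. It is given by
$$
Rf=\sum_i\chi_i\,p_if,\qquad R(f\,dx)=-\sum_i(\partial_x\chi_i)\,I_if\;dx .
$$
Apply a derivative of order at most $k$ to either expression. By the formulas above, every resulting term is bounded by a multiple of $\|f\|_{k-1}$, except for $\sum\chi_i\,p_i\partial_y^kf$ and $\sum(\partial_x\chi_i)\,I_i\partial_y^kf$. Hence, for $\omega\in K$ and $k\geq1$,
\begin{equation}\label{eq:smoothing}
\|R\omega\|_k\leq C\sup|\partial_y^k\omega|+C_k\|\omega\|_{k-1},
\end{equation}
where $C$ {\em does not depend on} $k$.

\medskip
\noindent{\bf Step 3: contraction across the leaves.}
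The map $g$ multiplies $dx$ by $e^\ell$ and $dy$ by $e^{-\ell}$. So $T$ is bounded in each norm $\|\cdot\|_k$, and
$$
\sup|\partial_y^kT\omega|\leq e^{(j+1-k)\ell}\,\|\omega\|_k .
$$
With \eqref{eq:smoothing}, this gives
$$
\|RT\omega\|_k\leq Ce^{(j+1-k)\ell}\|\omega\|_k+C_k'\|\omega\|_{k-1}.
$$
For large $k$ the first coefficient is at most $\frac12$. By Lemma~\ref{lem:fredholm}, $1-RT$ has finite-dimensional kernel and cokernel in both degrees, so its cone is finite. Since $1-RT$ is homotopic to $1-T$, the two cones are isomorphic. This proves Lemma~\ref{lem:anosov}. \qed

\begin{thebibliography}{99}

\bibitem{Baykur} Baykur, R. \.I., K\"ahler decomposition of 4-manifolds. {\em Algebr. Geom. Topol.} {\bf 6} (2006), 1239--1265.

\bibitem{Breen} Breen, J., Folded symplectic forms in contact topology. {\em J. Geom. Phys.} {\bf 201} (2024).

\bibitem{HH} Breen, J., Christian, A., Honda, K., Huang, Y., Convex hypersurface theory in contact topology. arXiv:1907.06025.

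\bibitem{Brieskorn} Brieskorn, E., Die Monodromie der isolierten Singularit\"aten von Hyperfl\"achen. {\em Manuscripta Math.} {\bf 2} (1970), 103--161.

\bibitem{BL} Bursztyn, H., Lima, H., Poisson cohomology of ``book'' Poisson structures. arXiv:2603.17277.

\bibitem{CM} Cavalcanti, G. R., M\u{a}rcu\c{t}, I., Poisson structures with compact support. Preprint, 2022.

\bibitem{DGZ} D\"orner, M., Geiges, H., Zehmisch, K., Open books and the Weinstein conjecture. {\em Q. J. Math.} {\bf 65} (2014), 869--885. Numbering as in arXiv:1210.7947.

\bibitem{ET} El Kacimi-Alaoui, A., Tihami, A., Cohomologie bigradu\'ee de certains feuilletages. {\em Bull. Soc. Math. Belg. S\'er. B} {\bf 38} (1986), 144--156.

\bibitem{EM} Eliashberg, Y., Mishachev, N., {\em Introduction to the $h$-principle}. Grad. Stud. Math., 48, American Mathematical Society, 2002.

\bibitem{EP} Eliashberg, Y., Pancholi, D., Honda--Huang's work on contact convexity revisited. In {\em Essays in geometry}, EMS Press, 2023. arXiv:2207.07185.

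\bibitem{FGL} Faure, F., Gou\"ezel, S., Lanneau, E., Ruelle spectrum of linear pseudo-Anosov maps. {\em J. \'Ec. polytech. Math.} {\bf 6} (2019), 811--877.

\bibitem{GSV} Garc\'ia-Naranjo, L., Su\'arez-Serrato, P., Vera, R., Poisson structures on smooth 4-manifolds. {\em Lett. Math. Phys.} {\bf 105} (2015), 1533--1550.

\bibitem{Giroux} Giroux, E., G\'eom\'etrie de contact: de la dimension trois vers les dimensions sup\'erieures. {\em Proceedings of the ICM (Beijing, 2002)}, Vol. II, 405--414.

\bibitem{Grauert} Grauert, H., On Levi's problem and the imbedding of real-analytic manifolds. {\em Ann. of Math.} {\bf 68} (1958), 460--472.

\bibitem{GMP} Guillemin, V., Miranda, E., Pires, A. R., Symplectic and Poisson geometry on $b$-manifolds. {\em Adv. Math.} {\bf 264} (2014), 864--896.

\bibitem{Hennion} Hennion, H., Sur un th\'eor\`eme spectral et son application aux noyaux lipchitziens. {\em Proc. Amer. Math. Soc.} {\bf 118} (1993), 627--634.

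\bibitem{HLM} Hilden, H. M., Lozano, M. T., Montesinos, J. M., On knots that are universal. {\em Topology} {\bf 24} (1985), 499--504.

\bibitem{Lanius} Lanius, M., Poisson cohomology of a class of log symplectic manifolds. Preprint, 2016.

\bibitem{Lich} Lichnerowicz, A., Les vari\'et\'es de Poisson et leurs alg\`ebres de Lie associ\'ees. {\em J. Differential Geometry} {\bf 12} (1977), 253--300.

\bibitem{mot} M\u{a}rcu\c{t}, I., Osorno Torres, B., Deformations of log-symplectic structures. {\em J. Lond. Math. Soc.} {\bf 90} (2014), 197--212.

\bibitem{mot2} M\u{a}rcu\c{t}, I., Osorno Torres, B., On cohomological obstructions for the existence of log-symplectic structures. {\em J. Symplectic Geom.} {\bf 12} (2014), 863--866.

\bibitem{MT} Maruhashi, H., Tsutaya, M., De Rham cohomology of the weak stable foliation of the geodesic flow of a hyperbolic surface. arXiv:2103.12403.

\bibitem{PS} Pym, B., Schedler, T., Holonomic Poisson manifolds and deformations of elliptic algebras. In {\em Geometry and physics}, Vol. II, Oxford University Press, 2018.

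\bibitem{Radko} Radko, O., A classification of topologically stable Poisson structures on a compact oriented surface. {\em J. Symplectic Geom.} {\bf 1} (2002), 523--542.

\bibitem{Tischler} Tischler, D., On fibering certain foliated manifolds over $S^1$. {\em Topology} {\bf 9} (1970), 153--154.

\bibitem{Vaisman} Vaisman, I., Remarks on the Lichnerowicz--Poisson cohomology. {\em Ann. Inst. Fourier} {\bf 40} (1990), 951--963.

\end{thebibliography}

\end{document}
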